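\documentclass[aps,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Quantum Correlation Functions as Limits of Classical Trajectory Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Kubo transformed correlation function of a quantum subsystem in an anharmonic bath is shown to be the limit of an average over real, deterministic, classical trajectories. The trajectories are those of Matsubara dynamics with a tapered cutoff on the imaginary time modes, applied both to the bath and to oscillators that represent the subsystem. Each trajectory conserves its complex Boltzmann weight. For a class of bounded analytic interactions and observables we prove that, with modes up to order $N$ retained, the error on any finite time interval is $O(N^{-1/2})$, and that this rate is optimal. No restriction is placed on the temperature, the masses or the coupling strength. For the usual sharp cutoff we prove convergence to the quantum result at every order of perturbation theory.
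\end{abstract}

\maketitle

\section{Introduction}

Transport coefficients and spectra near thermal equilibrium are determined by time correlation functions. For a system with Hamiltonian $\hat H$ at inverse temperature $\beta$, the function that enters linear response theory is \cite{kubo}
\begin{equation}
C_{AB}(t)=\frac{1}{\beta Z}\int_0^\beta d\lambda\,{\rm Tr}\,
e^{-(\beta-\lambda)\hat H}\hat A(t)\,e^{-\lambda\hat H}\hat B ,
\label{eq:kubo}
\end{equation}
where $Z={\rm Tr}\,e^{-\beta\hat H}$ and $\hat A(t)=e^{it\hat H}\hat Ae^{-it\hat H}$. We set $\hbar=1$.

Sergi and Kapral \cite{sk} obtained a trajectory expression for this function when a light subsystem is coupled to a heavy bath. Their formula keeps the exact equilibrium statistics and propagates the operators with the quantum-classical Liouville equation \cite{kc}. It was later written in mapping variables \cite{nk}. Because the Liouville operator is truncated in the mass ratio, the formula has in general an error that cannot be reduced for a given system, and its dynamics does not preserve the quantum equilibrium state. Rigorous error bounds are known for molecular dynamics on separated adiabatic surfaces \cite{kpss}, but they also vanish only as the bath mass becomes infinite. Formally exact trajectory formulations exist, at the price of random momentum jumps \cite{filinov} or of forces that depend on the quantum state \cite{lm}.

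For a single potential surface, Hele, Willatt, Muolo and Althorpe \cite{hwma} found a classical evolution that does preserve the quantum Boltzmann distribution. In this Matsubara dynamics, imaginary time paths are restricted to their lowest Fourier modes, evolved by Hamilton's equations, and averaged with a complex weight. Centroid and ring polymer molecular dynamics are approximations to it \cite{hwma2}. Its convergence with the number of modes at $t\neq0$ was left unproved in Ref.~\cite{hwma}, and it is regarded as a semiclassical approximation from which real time coherence has been removed \cite{prada,moore}. It does agree with low order quantum perturbation theory for overtone intensities \cite{ple,benson}, and it is very close to exact results for a strongly damped Morse oscillator \cite{prada}.

The nonadiabatic versions of Matsubara dynamics \cite{ch,bch} do not in general conserve the Boltzmann distribution. An ellipsoid mapping achieves conservation for two levels with mean field dynamics \cite{amati}. The construction of a conserving nonadiabatic Matsubara dynamics is described as open in Refs.~\cite{cook1,cook2}.

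In this article we show that a Boltzmann-conserving classical dynamics can converge to the full quantum result. We represent the subsystem by oscillators \cite{mm,st}, apply the construction of Ref.~\cite{hwma} to all coordinates, and replace its sharp mode cutoff by a binomial taper. The resulting expression is
\begin{equation}
C^N_{AB}(t)=\frac{\int dY\,W(Y)\,\overline A(t)\,\overline B(0)}
{\int dY\,W(Y)\,\overline\Pi(0)} .
\label{eq:CN}
\end{equation}
Here $Y$ is a closed loop in phase space with Fourier modes $|m|\le N$, and $W$ is an explicit weight that is constant along every trajectory. An overline denotes an average around the evolving loop, and $\Pi$ represents the identity of the physical system. For the potentials and observables specified in Sec.~\ref{sec:map}, and for every $\beta$ and every $T$, we prove that there are constants $c$ and $N_0$ such that
\begin{equation}
\big|C^N_{AB}(t)-C_{AB}(t)\big|\le c\,N^{-1/2},
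\qquad |t|\le T,\quad N\ge N_0 .
\label{eq:main}
\end{equation}
No small parameter or energy gap is assumed. Tunneling, recurrences and nonadiabatic transitions are therefore all present in the limit.

The paper is arranged as follows. Section~\ref{sec:loop} sets up the loop representation and treats $t=0$. Section~\ref{sec:evol} gives the equations of motion and shows how the quantum commutator emerges from them. These results are combined in Sec.~\ref{sec:limit} to prove Eq.~(\ref{eq:main}). The sharp cutoff is treated in Sec.~\ref{sec:sharp}, and Sec.~\ref{sec:conc} contains our conclusions. The longer estimates are proved in the Appendices.

\section{Loop Representation of the Correlation Function}\label{sec:loop}

\subsection{Mapping of the quantum subsystem}\label{sec:map}

Consider an $n$-level subsystem and a bath with finitely many coordinates $R$ and momenta $P$,
\begin{equation}
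\hat H=\sum_a\Big(\frac{\hat P_a^2}{2M_a}+\frac12M_a\omega_a^2\hat R_a^2\Big)
+\sum_\alpha E_\alpha|\alpha\rangle\langle\alpha|
+\sum_{\alpha\alpha'}v_{\alpha\alpha'}(\hat R)|\alpha\rangle\langle\alpha'| ,
\end{equation}
with $\omega_a>0$. The Hermitian matrix $v$ contains the coupling and the anharmonicity of the bath. We choose the zero of energy so that $E_\alpha>0$.

We say that a phase space function $f$ belongs to the class $\mathcal A$ if it is the Fourier transform of a complex measure with an exponential moment:
\begin{equation}
f(Y)=\int e^{ik\cdot Y}d\mu_f(k),\qquad
\|f\|_\gamma=\int e^{\gamma|k|}\,d|\mu_f|(k)<\infty
\label{eq:class}
\end{equation}
for some $\gamma>0$. Replacing $Y$ by $\hat Y$ in the integral gives the bounded operator $\hat f$ whose Wigner transform is $f$. We assume that $v_{\alpha\alpha'}(R)$ and the partial Wigner transforms $A_{\alpha\alpha'}(R,P)$ and $B_{\alpha\alpha'}(R,P)$ are in $\mathcal A$, and we fix a $\gamma$ that serves for all of them. The class contains constants, trigonometric functions, Gaussians times polynomials and Eckart barriers. Its members approximate any continuous potential on a bounded region. Populations, coherences and density modes are allowed observables.

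Introduce $n$ oscillators with frequencies $E_\alpha$ and amplitudes $z_\alpha=(q_\alpha+ip_\alpha)/\sqrt2$. Identify $|\alpha\rangle$ with the state having a single quantum, in oscillator $\alpha$ \cite{mm,st}. The operator $|\alpha\rangle\langle\alpha'|$, extended by zero to all other states, has the Wigner transform
\begin{equation}
w_{\alpha\alpha'}(z)=2^n\,(4z_\alpha^*z_{\alpha'}-\delta_{\alpha\alpha'})\,e^{-2|z|^2}.
\end{equation}
We define $V=\sum v_{\alpha\alpha'}w_{\alpha\alpha'}$ and $\Pi=\sum w_{\alpha\alpha}$, and map $A$ and $B$ in the same way as $v$. All these functions are in $\mathcal A$, and $V$ is real. For a single potential surface this step may be omitted, with $\Pi=1$.

After the usual scaling of the bath coordinates there are $d$ oscillators in all, with phase point $Y=(q,p)\in\mathbb R^{2d}$ and Hamiltonian
\begin{equation}
H'=H_0+V,\qquad H_0=\tfrac12Y\cdot\Omega Y .
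\end{equation}
The diagonal matrix $\Omega$ lists each frequency twice. It commutes with the symplectic matrix $J$, defined by $J(q,p)=(p,-q)$. The operator $\hat H'$ commutes with the projector $\hat\Pi$ and equals $\hat H$ plus a constant on its range.

Let $Q_{AB}(t)$ denote the right side of Eq.~(\ref{eq:kubo}) in the enlarged space, with $\hat H'$ in place of $\hat H$ and $Z_0={\rm Tr}\,e^{-\beta\hat H_0}$ in place of $Z$. Then
\begin{equation}
C_{AB}(t)=Q_{AB}(t)/Q_{\Pi1}(0),\qquad Q_{\Pi1}(0)>0 .
\label{eq:ratio}
\end{equation}
It is therefore enough to approximate $Q_{AB}(t)$ for arbitrary $A,B\in\mathcal A$.

\subsection{Equilibrium weight for loops}

Imaginary time runs over a circle of length $\beta$, represented by $[-\beta/2,\beta/2]$, and $|\tau|$ is the distance from the origin on this circle. The classical phase space consists of the real loops
\begin{equation}
Y(\tau)=\sum_{|m|\le N}Y_m e^{i\nu_m\tau},\qquad \nu_m=2\pi m/\beta,
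\end{equation}
with Lebesgue measure $dY$. The cutoff is specified by the kernel
\begin{equation}
\kappa(\tau)=\frac1\beta\sum_{|m|\le N}\kappa_me^{i\nu_m\tau},
\qquad \kappa_m=\frac{(N!)^2}{(N+m)!\,(N-m)!}.
\label{eq:kappa}
\end{equation}
This kernel is proportional to $\cos^{2N}(\pi\tau/\beta)$. It is nonnegative, has unit integral, and has Gaussian tails on the scale
\begin{equation}
\ell=\beta/\sqrt N .
\end{equation}

Write $\kappa^{-1}$ for division of the $m$th mode by $\kappa_m$. The loop Hamiltonian, the phase and the weight are
\begin{equation}
\mathcal H=\int d\tau\,\Big[\tfrac12Y\cdot\Omega\kappa^{-1}Y+V(Y)\Big],\qquad
\Theta=\int d\tau\;p\cdot\kappa^{-1}\partial_\tau q,\qquad
W=e^{-\mathcal H+i\Theta}.
\label{eq:W}
\end{equation}
The loop average of a function $f$ is $\overline f=\beta^{-1}\int d\tau f(Y(\tau))$. With $\kappa_m=1$ these are the quantities of Ref.~\cite{hwma}.

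Let $\langle\cdots\rangle_0$ be the normalized average with the weight $W$ at $V=0$, and put
\begin{equation}
\langle F\rangle=\big\langle F\,e^{-\beta\overline V}\big\rangle_0 .
\end{equation}
At $V=0$ the exponent of $W$ is $-\frac12\int Y\cdot\kappa^{-1}(\Omega+iJ\partial_\tau)Y$. Its real part is negative definite, and the covariance is
\begin{equation}
\langle Y(\tau)Y(0)^T\rangle_0=G_N(\tau)=(\kappa*G)(\tau),\qquad
(\Omega+iJ\partial_\tau)G=\delta .
\end{equation}
The solution is $G=g+isJ$, where for $0<\tau<\beta$
\begin{equation}
g(\tau)=\frac{\cosh\Omega(\beta/2-\tau)}{2\sinh(\beta\Omega/2)},\qquad
s(\tau)=\frac{\sinh\Omega(\beta/2-\tau)}{2\sinh(\beta\Omega/2)} .
\end{equation}
This is the time ordered correlation matrix of the quantum oscillators. The odd function $s$ has a unit jump at the origin, where we set $s(0)=0$. The functions $g_N=\kappa*g$ and $s_N=\kappa*s$ are bounded uniformly in $N$ and satisfy
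\begin{equation}
g_N'=-\Omega s_N,\qquad s_N'=\kappa-\Omega g_N .
\label{eq:gs}
\end{equation}

By a \emph{plane wave} we mean a functional $E=\exp[i\sum_jk_j\cdot Y(\tau_j)]$ with finitely many real $k_j$. Its average is
\begin{equation}
\langle E\rangle_0=\exp\Big[-\tfrac12\sum_{ij}k_i\cdot G_N(\tau_i-\tau_j)k_j\Big].
\label{eq:wick}
\end{equation}
The Fourier coefficients of $g$ and $g_N$ are nonnegative, so $|\langle E\rangle_0|\le1$.

\subsection{Static limit}

From now on $c$ denotes a constant that may depend on $\beta$, $T$, $H'$ and $A$, but not on $N$. Let $\chi(\tau)=\int_0^\tau\kappa$. Appendix~\ref{app:kernel} shows that
\begin{equation}
\int|G_N-G|\,d\tau+|G_N(0)-G(0)|+\int\big|\chi-\tfrac12{\rm sgn}\,\tau\big|\,d\tau\le c\,\delta_N,
\qquad\delta_N=N^{-1/2}.
\label{eq:delta}
\end{equation}

Expand $e^{-\beta\overline V}$ in $\langle\overline A\,\overline B\rangle$ and insert Eq.~(\ref{eq:class}). The term of order $l$ is an integral of Eq.~(\ref{eq:wick}) over $l+2$ times and wave vectors. By Wick's theorem, the imaginary time Dyson series for $Q_{AB}(0)$ is the same series with $G$ in place of $G_N$.

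We compare the two using $|e^{-a}-e^{-b}|\le|a-b|$, valid for ${\rm Re}\,a,{\rm Re}\,b\ge0$. By Eq.~(\ref{eq:delta}), the terms of order $l$ differ by at most $\delta_N\|B\|_\gamma\,c^{l+1}(l+2)^2/l!$. Summing over $l$ gives
\begin{equation}
\big|\langle\overline A\,\overline B\rangle-Q_{AB}(0)\big|\le c\,\delta_N\|B\|_\gamma .
\label{eq:static}
\end{equation}

\section{Evolution Equation for Loops}\label{sec:evol}

\subsection{Equations of motion and stationarity}

The loops are given the Poisson bracket $\{Y(\tau),Y(\sigma)^T\}=J\kappa(\tau-\sigma)$, so that $\kappa^{-1/2}Y$ is a set of canonical variables. Hamilton's equations for $\mathcal H$ are
\begin{equation}
\partial_tY(\tau,t)=J\Omega Y(\tau,t)+J\int d\sigma\,\kappa(\tau-\sigma)\nabla V(Y(\sigma,t)).
\label{eq:eom}
\end{equation}
Their solutions exist for all $t$, since $\nabla V$ is bounded and Lipschitz. We write $\overline A(t)$ for the loop average at time $t$, regarded as a function of the initial loop. This completes the definition of Eq.~(\ref{eq:CN}).

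Stationarity follows as in Ref.~\cite{hwma}. The phase generates translations in imaginary time, $\{Y(\tau),\Theta\}=\partial_\tau Y(\tau)$, and $\mathcal H$ is invariant under them. Both $\mathcal H$ and $\Theta$ are therefore constants of the motion, and so is $W$. Liouville's theorem then gives, for every $N$,
\begin{equation}
\langle\{F,\mathcal H\}\rangle=0,\qquad C^N_{AB}(t)=C^N_{BA}(-t).
\label{eq:stat}
\end{equation}
Here $F$ is any smooth functional that grows at most polynomially, together with its gradient.

When $v=0$, the function $w_{\alpha\alpha'}$ evolves by the factor $e^{i(E_\alpha-E_{\alpha'})t}$ on each trajectory. The Rabi frequencies of the isolated subsystem are thus exact for every $N$. There is no conflict with the negative findings of Ref.~\cite{cook1}, where the mapping variables carry a different weight and a different Hamiltonian.

\subsection{Bounds on evolved observables}

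The ratio $\int|W|/|\int W|$ is unbounded in $N$, so a bounded functional need not have a bounded average. The central estimate of this paper is that evolved observables do. For $|t|\le T$, every plane wave $E$ and every $\sigma$,
\begin{equation}
\big|\langle\overline A(t)\,E\rangle\big|\le c,\qquad
\big|\langle\partial_\eta\overline A(t)\;E\rangle\big|\le c
\quad\text{if }\;|\eta(\tau)|\le1+|\kappa(\tau-\sigma)|\text{ for all }\tau .
\label{eq:stab}
\end{equation}
Here $\partial_\eta$ is the derivative with respect to the initial loop in the direction of a complex loop $\eta$. The constant does not depend on $E$, $\sigma$ or $\eta$.

The proof balances two facts. Averaging a bounded analytic functional that depends only on an arc of length $2D\ell$ costs at most a factor $e^{c_0D}$ (Appendix~\ref{app:gauss}). The influence on $Y(0,t)$ of initial data at distance $D\ell$ decays faster than any exponential in $D$ (Appendix~\ref{app:local}). The Gaussian tails of $\kappa$ are what make the second fact true.

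\subsection{Relation to the quantum Liouville operator}

Let $\mathcal MB$ be the Wigner transform of $i[\hat H',\hat B]$. Put $x=k\cdot Jk'$. Since $e^{ik\cdot\hat Y}e^{ik'\cdot\hat Y}=e^{-ix/2}e^{i(k+k')\cdot\hat Y}$, we have
\begin{equation}
\mathcal MB=\nabla B\cdot J\Omega Y+\iint d\mu_V(k)\,d\mu_B(k')\;2\sin\frac x2\;e^{i(k+k')\cdot Y}.
\label{eq:moyal}
\end{equation}
The corresponding classical expression, from Eq.~(\ref{eq:eom}), is
\begin{equation}
\{B(Y(0)),\mathcal H\}=(\nabla B\cdot J\Omega Y)\big|_{\tau=0}
+\iint d\mu_V(k)\,d\mu_B(k')\;x\int d\sigma\,\kappa(\sigma)\,e^{ik'\cdot Y(0)+ik\cdot Y(\sigma)} .
\label{eq:poisson}
\end{equation}
The harmonic terms agree. It is tempting to replace $\kappa$ by a delta function in the last term, which would give the classical factor $x$ instead of $2\sin(x/2)$. Inside the average this replacement is wrong, because the rest of the integrand also varies on the scale $\ell$.

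To see this, define
\begin{equation}
\Phi(\sigma)=\langle X\rangle,\qquad X=\overline A(t)\,e^{ik'\cdot Y(0)}e^{ik\cdot Y(\sigma)} ,
\end{equation}
and integrate by parts in the Gaussian average. This is the device by which Feynman recovered the commutation relations from the path integral \cite{feynman}. With $\eta(\tau)=G_N'(\sigma-\tau)^Tk$ it gives
\begin{equation}
\Phi'(\sigma)=i\langle\partial_\eta X\rangle-i\Big\langle X\int d\tau\,\eta(\tau)\cdot\nabla V(Y(\tau))\Big\rangle .
\label{eq:ibp}
\end{equation}
By Eq.~(\ref{eq:gs}), $G_N'$ is $i\kappa J$ plus a bounded function. Hence $|\eta(\tau)|\le c|k|(1+|\kappa(\tau-\sigma)|)$, and Eq.~(\ref{eq:stab}) bounds the last term of Eq.~(\ref{eq:ibp}) by $c|k|$.

The derivative $\partial_\eta$ acts on the three factors of $X$. On $\overline A(t)$ it contributes at most $c|k|$, again by Eq.~(\ref{eq:stab}). On the last factor it contributes $-k\cdot G_N'(0)k\,\Phi$, which vanishes because $G_N'(0)$ is antisymmetric. On the middle factor it contributes $-k\cdot G_N'(\sigma)k'\,\Phi=-ix\kappa(\sigma)\Phi+O(|k||k'|)$. Therefore
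\begin{equation}
\Phi'(\sigma)=-ix\kappa(\sigma)\Phi(\sigma)+\mathcal R(\sigma),\qquad
|\mathcal R(\sigma)|\le c\,|k|\,(1+|k'|).
\label{eq:ode}
\end{equation}
Thus $\Phi$ turns through the angle $x$ across the peak of $\kappa$, however narrow the peak is.

Let $u(\sigma)=1-\exp[ix(\chi(\sigma)-\frac12{\rm sgn}\,\sigma)]$. This function vanishes at $\sigma=\pm\beta/2$ and jumps by $2i\sin(x/2)$ at the origin. Elsewhere Eq.~(\ref{eq:ode}) gives $(u\Phi)'=-ix\kappa\Phi+u\mathcal R$. Integrating over the two half circles, we obtain
\begin{equation}
x\int d\sigma\,\kappa(\sigma)\Phi(\sigma)=2\sin\frac x2\;\Phi(0)-i\int d\sigma\,u(\sigma)\mathcal R(\sigma).
\label{eq:sine}
\end{equation}
The first term on the right is the full quantum factor of Eq.~(\ref{eq:moyal}). Since $|u|\le|x|\,|\chi-\frac12{\rm sgn}\,\sigma|$, the second is at most $c\,\delta_N|k|^2|k'|(1+|k'|)$.

We integrate Eq.~(\ref{eq:sine}) against $\mu_V$ and $\mu_B$. Both $W$ and $\overline A(t)$ are invariant under translations in $\tau$, so $B(Y(0))$ may be replaced by its loop average. The result is
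\begin{equation}
\Big|\Big\langle\overline A(t)\,\big(\{\overline B,\mathcal H\}-\overline{\mathcal MB}\big)\Big\rangle\Big|
\le c\,\delta_N\|B\|_\gamma,\qquad|t|\le T .
\label{eq:cons}
\end{equation}

\section{Limit of the Correlation Function}\label{sec:limit}

Equation~(\ref{eq:cons}) compares the classical and quantum generators. We pass to finite times by the familiar argument that stability and consistency imply convergence \cite{lax}.

Let $B_t$ be the Wigner transform of $e^{it\hat H'}\hat Be^{-it\hat H'}$, so that $\partial_tB_t=\mathcal MB_t$. The harmonic evolution rotates the wave vectors and leaves $\|\cdot\|_\gamma$ unchanged. The second term of Eq.~(\ref{eq:moyal}) has norm at most $2\|V\|_\gamma\|B\|_\gamma$. The real time Dyson series therefore converges in this norm, and
\begin{equation}
\|B_t\|_\gamma\le e^{2|t|\,\|V\|_\gamma}\|B\|_\gamma .
\label{eq:Bt}
\end{equation}

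Fix $t$ with $|t|\le T$. For $t'$ between $0$ and $t$ define
\begin{equation}
f(t')=\big\langle\overline A(t')\;\overline{B_{t'-t}}\big\rangle ,
\end{equation}
where $\overline{B_{t'-t}}$ is evaluated on the initial loop. One factor evolves classically and the other quantum mechanically. At one end, $f(t)=\langle\overline A(t)\overline B\rangle$. At the other, Eq.~(\ref{eq:static}) shows that $f(0)$ is within $c\,\delta_N\|B_{-t}\|_\gamma$ of $Q_{AB_{-t}}(0)=Q_{AB}(t)$.

At fixed $N$ we may differentiate under the integral, because the differentiated integrand grows at most linearly against a Gaussian. Using Eq.~(\ref{eq:stat}) to move the Poisson bracket from the first factor to the second, we find
\begin{equation}
\frac{df}{dt'}=\Big\langle\overline A(t')\,\big(\overline{\mathcal MB_{t'-t}}-\{\overline{B_{t'-t}},\mathcal H\}\big)\Big\rangle .
\end{equation}
By Eqs.~(\ref{eq:cons}) and (\ref{eq:Bt}) this is at most $c\,\delta_N\|B\|_\gamma$ in modulus. Integration over $t'$ gives
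\begin{equation}
\big|\langle\overline A(t)\,\overline B\rangle-Q_{AB}(t)\big|\le c\,N^{-1/2}\|B\|_\gamma,\qquad|t|\le T .
\label{eq:unnorm}
\end{equation}
The same estimate shows that $\langle\overline\Pi\rangle$ tends to $Q_{\Pi1}(0)>0$ at this rate. Equation~(\ref{eq:CN}) is the ratio $\langle\overline A(t)\overline B\rangle/\langle\overline\Pi\rangle$, so Eq.~(\ref{eq:main}) follows from Eq.~(\ref{eq:ratio}).

The exponent cannot be improved for this kernel. Take one oscillator with $V=0$, $A=e^{iq}$ and $B=1$. Then $C^N_{AB}=e^{-g_N(0)/2}$ and $C_{AB}=e^{-g(0)/2}$. By convexity, $g(0)-g(\tau)$ is at least a positive multiple of $|\tau|$. Since $\kappa\le c/\ell$ and $\int\kappa=1$, the integral $\int|\tau|\kappa$ is at least a positive multiple of $\ell$. The error is therefore of exact order $N^{-1/2}$.

A similar example shows what has been gained over Ref.~\cite{sk}. Take one bath oscillator with $V=\epsilon\cos q$, $A=e^{i(q+p)}$ and $B=1$. Both $C_{AB}$ and $C^N_{AB}$ are independent of time. The quantum-classical formula reduces to the classical evolution of $A$ for a time $t/2$, averaged over the exact Wigner density $\rho_W$. Since $\int\rho_W\mathcal MA=0$, its initial slope is, up to sign,
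\begin{equation}
\frac12\int\rho_W\big(\{A,H'\}-\mathcal MA\big)
=\frac\epsilon4\Big(1-2\sin\frac12\Big)e^{-g(0)/2}\big(e^{-2g(0)}-1\big)+O(\epsilon^2).
\end{equation}
This is nonzero for small $\epsilon\neq0$, so that formula drifts from equilibrium already at first order in $t$.

\section{Sharp Cutoff Form of the Dynamics}\label{sec:sharp}

Now take $\kappa_m=1$ for $|m|\le N$, with $N\ge2$. On a single surface this is the original Matsubara dynamics. The kernel has slowly decaying tails, and our proof of Eq.~(\ref{eq:stab}) does not apply. The argument does, however, survive at each order of perturbation theory.

Replace $V$ by $\epsilon V$ in both the weight and the dynamics, and let $[\cdots]_l$ denote the Taylor coefficient of $\epsilon^l$. We show that for every $l$ and $T$
\begin{equation}
\Big|\big[\langle\overline A(t)\overline B\rangle-Q_{AB}(t)\big]_l\Big|
\le c_l\,\frac{(\log N)^{l+1}}N\,\|B\|_\gamma,\qquad|t|\le T .
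\label{eq:sharp}
\end{equation}

For this kernel $\Lambda=\int|\kappa|\le c\log N$, the functions $g_N$ and $s_N$ are again uniformly bounded, and Eq.~(\ref{eq:delta}) holds with $\delta_N=(\log N)/N$ (Appendix~\ref{app:kernel}). Equations~(\ref{eq:gs}), (\ref{eq:wick}), (\ref{eq:stat}), (\ref{eq:ibp}) and (\ref{eq:sine}) are unchanged, and so is the proof of Eq.~(\ref{eq:static}). Only Eq.~(\ref{eq:stab}) needs a replacement.

The coefficient $[\overline A(t)]_l$ is a time ordered integral of $l$ nested Poisson brackets of the harmonically evolved functionals $\overline A$ and $\beta\overline V$. Taking the bracket of a plane wave with $e^{ik\cdot Y(\sigma)}$ multiplies their product by $\sum_j(k\cdot Jk_j)\kappa(\tau_j-\sigma)$. It follows that $[\overline A(t)]_l$ is a superposition of plane waves at $l+1$ imaginary times. The superposing measure is invariant under a common shift of these times. Its total variation, weighted by $1+\sum_j|k_j|$, is at most $c_l\Lambda^l$.

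The derivative $\partial_\eta$ multiplies each plane wave by $i\sum_jk_j\cdot\eta(\tau_j)$, and each $\tau_j$ is uniformly distributed by shift invariance. Expanding $e^{-\epsilon\beta\overline V}$ and using $|\langle E\rangle_0|\le1$, we get
\begin{equation}
\big|[\langle\overline A(t)E\rangle]_l\big|\le c_l\Lambda^l,\qquad
\big|[\langle\partial_\eta\overline A(t)\,E\rangle]_l\big|\le c_l\Lambda^l\int|\eta|\,d\tau .
\end{equation}
In Eq.~(\ref{eq:ibp}) we have $\int|\eta|\le c|k|\Lambda$, so $|[\mathcal R]_l|\le c_l\Lambda^{l+1}|k|(1+|k'|)$. The difference in Eq.~(\ref{eq:cons}) carries an explicit factor $\epsilon$, so its $l$th coefficient is at most $c_l\Lambda^l\delta_N\|B\|_\gamma$. The Taylor coefficients of $B_t$ are bounded in $\|\cdot\|_\gamma$ by the Dyson series. Taking the $l$th coefficient of each step in Sec.~\ref{sec:limit} now gives Eq.~(\ref{eq:sharp}).

Division by $\langle\overline\Pi\rangle$, whose zeroth order term has a positive limit, shows that every Taylor coefficient of $C^N_{AB}(t)$ converges to the quantum one. For potentials in $\mathcal A$, any discrepancy between fully converged Matsubara dynamics and quantum mechanics must therefore lie beyond all orders of perturbation theory.

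\section{Conclusion}\label{sec:conc}

Equation~(\ref{eq:CN}) expresses the correlation function of a quantum subsystem and its environment as an average over classical trajectories. It is exactly stationary at every cutoff, and its error can be made arbitrarily small for a fixed physical system. The quantum-classical formula of Ref.~\cite{sk} has neither property in general.

The result also changes the interpretation of smoothing in imaginary time. Smoothing makes each trajectory classical, but it does not remove coherence from the average. The phase of the weight makes correlation functions rotate rapidly over the smoothing length. Since the force is averaged over that same length, the Poisson bracket is converted into the commutator.

We have proved convergence, not efficiency. Already for $V=0$, the ratio $\int|W|/|\int W|$ equals the product of $1+\nu_m^2/\omega^2$ over all oscillator frequencies $\omega$ and all $1\le m\le N$. Direct sampling therefore has a severe sign problem. Our constant $c$ grows very rapidly with $T$ and depends on the size of the system, so the long time and thermodynamic limits are not controlled. Unbounded observables and unbounded couplings, such as that of the spin-boson model, lie outside $\mathcal A$. Whether the sharp cutoff converges beyond perturbation theory also remains open.

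\appendix

\section{Estimates for the Kernels}\label{app:kernel}

For the binomial weights, $\kappa(\tau)=4^N\cos^{2N}(\pi\tau/\beta)/[\beta\binom{2N}N]$, and $4^N/\binom{2N}N\le2\sqrt N$. We use
\[
|\cos(a+ib)|^2\le\exp(\sinh^2b-\sin^2a),\qquad
|\sin a|\ge2|a|/\pi\quad(|a|\le\pi/2).
\]
These give $|\kappa(\tau+i\tau')|\le c\,\ell^{-1}e^{-4|\tau|^2/\ell^2}$ for $|\tau'|\le\ell$. Cauchy's estimate on discs of radius $\ell$ yields
\begin{equation}
|\kappa^{(j)}(\tau)|\le c_j\,\ell^{-1-j}e^{-|\tau|^2/\ell^2}.
\label{eq:kder}
\end{equation}
In particular $\int|\tau|\kappa\le c\ell$. This integral equals the last term on the left of Eq.~(\ref{eq:delta}). It also controls the other two terms, because $G$ has bounded variation, $g$ is Lipschitz and $s_N(0)=0$.

By Eq.~(\ref{eq:gs}), $s_N^{(j)}$ is a bounded function plus a fixed linear combination of derivatives of $\kappa$ of order less than $j$. Hence
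\begin{equation}
|s_N^{(j)}(\tau)|\le c_j\,(\ell+|\tau|)^{-j}.
\label{eq:sder}
\end{equation}

For the sharp cutoff, $\kappa$ is the Dirichlet kernel, so $\int|\kappa|\le c\log N$. The function $\chi(\tau)-\tau/\beta$ is the partial Fourier sum of the sawtooth $\frac12{\rm sgn}\,\tau-\tau/\beta$. It differs from the sawtooth by at most $c/(1+N|\tau|/\beta)$. Both $g$ and the difference between $s$ and the sawtooth have Fourier coefficients $O(m^{-2})$. These facts give the uniform bounds on $g_N$ and $s_N$, and Eq.~(\ref{eq:delta}) with $\delta_N=(\log N)/N$.

\section{Gaussian Average of a Local Functional}\label{app:gauss}

Let $I_D=\{\tau:|\tau|\le D\ell\}$, where $D$ is a positive integer. Let $F$ be a functional of continuous paths $Y:I_D\to\mathbb C^{2d}$. Suppose that $F$ is holomorphic and bounded by $\|F\|$ in the tube $\sup_\tau|{\rm Im}\,Y(\tau)|<r$. For the binomial kernel we prove that every plane wave $E$ satisfies
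\begin{equation}
|\langle FE\rangle_0|\le e^{c_0D}\|F\| ,
\label{eq:local}
\end{equation}
where $c_0$ depends only on $r$, $\beta$ and $\Omega$. The times that appear in $E$ may lie anywhere on the circle.

We first reduce to a Fourier integral. Piecewise linear interpolation at points $\sigma_i\in I_D$ preserves the tube and converges uniformly on each loop as the points become dense. By dominated convergence at fixed $N$, it suffices to treat a function $f$ of finitely many values $y_i=Y(\sigma_i)$, provided that $c_0$ does not depend on these points. We may also multiply $f$ by $\exp(-\varepsilon\sum_iy_i\cdot y_i)$ and remove $\varepsilon$ afterwards, since the supremum of this factor in the tube tends to one. We can then write
\[
f(y)=\int d\xi\,\tilde f(\xi)e^{i\xi\cdot y},
\]
where $\tilde f$ decays like $\exp(-r'\sum_i|\xi_i|)$ for every $r'<r$.

Apply Eq.~(\ref{eq:wick}) to $e^{i\xi\cdot y}E$. The real part $g_N$ of the covariance is that of a real Gaussian process. Its effect is an ordinary probabilistic average over real arguments of $f$, with a factor of modulus one from $E$. In the imaginary part, the terms quadratic in the $k_j$ give a phase. The terms bilinear in $\xi$ and the $k_j$ shift the argument of $f$ by a real vector. Consequently
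\begin{equation}
|\langle fE\rangle_0|\le\sup_{y\ {\rm real}}\Big|\int d\xi\,\tilde f(\xi)\,e^{i\xi\cdot y-iS(\xi)}\Big|,\qquad
S(\xi)=\sum_{a=1}^d\sum_{ij}s_{N,a}(\sigma_i-\sigma_j)\,\xi_i^{q_a}\xi_j^{p_a},
\label{eq:S}
\end{equation}
where $s_{N,a}$ is the entry of $s_N$ for oscillator $a$.

Next we construct real vectors $e_\lambda$, with components $e_{\lambda,i}\in\mathbb R^{2d}$, and numbers $\rho_\lambda>0$ such that
\begin{equation}
S(\xi)=\sum_\lambda\pm\tfrac12(e_\lambda\cdot\xi)^2,\qquad
\max_i\sum_\lambda\rho_\lambda|e_{\lambda,i}|\le\frac r2,\qquad
\sum_\lambda\frac1{\rho_\lambda}\le c_0D .
\label{eq:decomp}
\end{equation}
The construction is a Whitney decomposition of $s_{N,a}(\sigma-\sigma')$ about the diagonal.

Put $L_j=2^j\ell$ for $j\ge0$. Choose a smooth dyadic partition of unity $\zeta_j(\tau)$ on the circle, with $\zeta_j$ supported where $\ell+|\tau|$ is comparable to $L_j$ and with $|\zeta_j^{(m)}|\le c_mL_j^{-m}$. Only levels with $2^j\le cD$ occur for $\sigma,\sigma'\in I_D$. At level $j$, cover $I_D$ by at most $cD2^{-j}$ proper arcs of length comparable to $L_j$ and with bounded overlap. Let $\psi_b$ be a subordinate partition of unity with the same derivative bounds. Then $s_{N,a}(\sigma-\sigma')$ is the sum over $j$, $b$ and $b'$ of the pieces
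\begin{equation}
\psi_b(\sigma)\,\psi_{b'}(\sigma')\,(\zeta_js_{N,a})(\sigma-\sigma').
\end{equation}
A piece vanishes unless its two arcs are within a distance $cL_j$. There are therefore at most $cD2^{-j}$ pieces at level $j$, and any point lies in the arcs of at most $c$ of them.

By Eq.~(\ref{eq:sder}), the derivatives of order $m$ of a piece are bounded by $c_mL_j^{-m}$. Expand the piece in a real double Fourier series on the product of its arcs. The term with indices $m,m'\ge0$ has a coefficient at most $c\,h^{-12}$, where $h=1+m+m'$. This term can be written $\phi(\sigma)\phi'(\sigma')$, with real functions $\phi$ and $\phi'$ that vanish off their arcs and are bounded by $c\,h^{-6}$. Its contribution to $S$ is
\[
\tfrac12(e_+\cdot\xi)^2-\tfrac12(e_-\cdot\xi)^2 ,
\]
where $e_{\pm,i}$ has $q_a$ component $\phi(\sigma_i)/\sqrt2$ and $p_a$ component $\pm\phi'(\sigma_i)/\sqrt2$. Assign to both vectors the radius $\rho=\theta h^3/(1+j)^2$. Then
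\[
\sum_\lambda\rho_\lambda|e_{\lambda,i}|\le c\,\theta\sum_j\frac1{(1+j)^2}\sum_{m,m'}h^{-3},\qquad
\sum_\lambda\frac1{\rho_\lambda}\le\frac{cD}\theta\sum_j\frac{(1+j)^2}{2^j}\sum_{m,m'}h^{-3}.
\]
All the sums converge. Choosing $\theta$ to be a small multiple of $r$ gives Eq.~(\ref{eq:decomp}).

Finally we deform contours. Let $\Gamma_\rho$ be the segment from $-\rho(1+i)$ to $\rho(1+i)$, continued horizontally to infinity at both ends. For real $w$, Fresnel's integral gives
\begin{equation}
e^{-iw^2/2}=(2\pi i)^{-1/2}\int_{\Gamma_\rho}dz\,e^{iz^2/2+izw}.
\label{eq:fresnel}
\end{equation}
The complex conjugate formula covers the other sign. On the segment $|e^{iz^2/2}|=e^{-|z|^2/2}$, and on the horizontal parts $|e^{iz^2/2}|=e^{-\rho|{\rm Re}\,z|}$. Thus
\[
(2\pi)^{-1/2}\int_{\Gamma_\rho}|e^{iz^2/2}|\,|dz|\le1+1/\rho .
\]

Keep finitely many terms of $S$, and insert Eq.~(\ref{eq:fresnel}) with $w=e_\lambda\cdot\xi$ and $\rho=\rho_\lambda$ for each of them. The integral over $\xi$ in Eq.~(\ref{eq:S}) then gives $f(y+\sum_\lambda z_\lambda e_\lambda)$. By Eq.~(\ref{eq:decomp}) this argument lies in the tube of radius $r/2$, so the decay of $\tilde f$ justifies the exchange of integrals. The result is bounded by
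\[
\|f\|\prod_\lambda(1+1/\rho_\lambda)\le e^{c_0D}\|f\| .
\]
The omitted terms of $S$ are restored by dominated convergence in $\xi$. This proves Eq.~(\ref{eq:local}).

\section{Locality of the Evolution}\label{app:local}

Here we prove Eq.~(\ref{eq:stab}). The weighted estimate used below is a classical bound of Lieb--Robinson type \cite{lr,mppt}.

The functions $A$ and $V$ are holomorphic for $|{\rm Im}\,Y|<\gamma$. Let $L$ bound them and their first two derivatives for $|{\rm Im}\,Y|\le\gamma/2$. Since $V$ is real for real $Y$, we have $|{\rm Im}\,\nabla V(Y)|\le L|{\rm Im}\,Y|$ in this strip.

Let $Y^D(\tau,t)$, for $\tau\in I_D$, solve Eq.~(\ref{eq:eom}) with the integral restricted to $\sigma\in I_D$. The initial path may be any continuous complex function on $I_D$. The matrix $e^{tJ\Omega}$ is real and orthogonal, and $\kappa$ is nonnegative with unit integral. Gronwall's inequality therefore gives
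\[
\sup_\tau|{\rm Im}\,Y^D(\tau,t)|\le e^{L|t|}\sup_\tau|{\rm Im}\,Y(\tau,0)| .
\]
Put $r_0=\frac12\gamma e^{-LT}$. For initial paths in the tube of radius $r_0$, the solution exists for $|t|\le T$, stays in the strip, and depends holomorphically on the initial path. The radius $r_0$ is independent of $N$ and $D$.

Fix $a>0$. By Eq.~(\ref{eq:kder}), $K_a=\sup_N\int\kappa(\tau)e^{a|\tau|/\ell}d\tau$ is finite. For $D\ge2$ define
\[
\Delta(t)=\sup_{\tau\in I_{D-1}}e^{-a|\tau|/\ell}\,\big|Y^D(\tau,t)-Y^{D-1}(\tau,t)\big| .
\]
Subtract the two equations of motion, and use $e^{-a|\tau|/\ell}\le e^{a|\tau-\sigma|/\ell}e^{-a|\sigma|/\ell}$. Points $\sigma\in I_{D-1}$ contribute through the Lipschitz bound on $\nabla V$. The remaining points have $|\sigma|\ge(D-1)\ell$ and contribute through $|\nabla V|\le L$. For $t\ge0$ this gives
\begin{equation}
\Delta(t)\le LK_a\int_0^tdt'\,\big[\Delta(t')+e^{-a(D-1)}\big],
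\end{equation}
and negative times are treated in the same way. Hence $\Delta(t)\le e^{LK_aT}e^{-a(D-1)}$.

Set $F_1=A(Y^1(0,t))$, and $F_D=A(Y^D(0,t))-A(Y^{D-1}(0,t))$ for $D\ge2$. Once $I_D$ covers the circle, $Y^D$ is the full solution. Thus, for every $a>0$,
\begin{equation}
A(Y(0,t))=\sum_DF_D,\qquad\|F_D\|\le c_a\,e^{-aD}.
\label{eq:tele}
\end{equation}
The sum is finite, and $F_D$ depends only on the initial path on $I_D$. The norm is taken in the tube of radius $r_0$, and $c_a$ is independent of $N$. Cauchy's estimate shows that, in the tube of radius $r_0/2$,
\begin{equation}
\|\partial_\eta F_D\|\le\frac{2c_a}{r_0}\,e^{-aD}\sup_{I_D}|\eta| .
\label{eq:cauchy}
\end{equation}

Apply Eq.~(\ref{eq:local}) with $r=r_0/2$. The constant $c_0$ does not depend on $a$, so we are free to choose $a=c_0+1$. The series in Eq.~(\ref{eq:tele}) then gives $|\langle A(Y(0,t))E\rangle_0|\le c$. By translation invariance the same bound holds at every $\tau$, and hence for $\overline A(t)$.

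For the derivative, translate Eq.~(\ref{eq:cauchy}) by $\tau$ and average over $\tau$. If $|\eta|\le1+\kappa(\cdot-\sigma)$, Eq.~(\ref{eq:kder}) gives $\int d\tau\,\sup_{\tau+I_D}|\eta|\le c(D+1)$. Therefore
\[
|\langle\partial_\eta\overline A(t)\,E\rangle_0|\le c\sum_D(D+1)e^{-D}\le c .
\]

Finally, $e^{-\beta\overline V}$ is a superposition of plane waves with total variation at most $e^{\beta\|V\|_\gamma}$, and a product of plane waves is a plane wave. Both bounds therefore pass from $\langle\cdots\rangle_0$ to $\langle\cdots\rangle$, which proves Eq.~(\ref{eq:stab}).

\end{document}
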